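\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title{Derived Reid's recipe\\ for all finite subgroups of $\SL_3(\mathbb{C})$}
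\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\subset\SL_3(\CC)$ be a finite subgroup and let $\Psi$ be the Bridgeland--King--Reid equivalence from equivariant sheaves on $\CC^3$ to the derived category of the $G$-Hilbert scheme. We determine $\Psi(\cO_0\otimes\rho)$ for every nontrivial irreducible representation $\rho$. Up to shift, these objects are exactly the semistable sheaves over the origin which have Euler characteristic $0$ and degree $\pm1$, the degree being measured by the sum of the tautological bundles. The sheaves were previously described for abelian $G$, and for general $G$ when their support is a curve. We deduce that a transform supported on a smooth surface is an exceptional vector bundle on it, compute the recipe for Klein's group of order $168$, and show that two features of the abelian recipe fail in general.
\end{abstract}

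\maketitle
\tableofcontents

\section{Introduction}

For a finite subgroup $G\subset\SL_2(\CC)$, McKay \cite{McK} matched the nontrivial irreducible representations of $G$ with the exceptional curves on the minimal resolution of $\CC^2/G$. Gonzalez-Sprinberg and Verdier \cite{GSV} explained this through tautological bundles, and Kapranov and Vasserot \cite{KV} through a derived equivalence. The equivalence takes $\cO_0\otimes\rho$ to the line bundle $\cO(-1)$ on the curve matched with $\rho$.

For $G\subset\SL_3(\CC)$ the $G$-Hilbert scheme $Y$ is a crepant resolution of $\CC^3/G$, and there is again an equivalence $\Psi\colon D^G(\CC^3)\to D(Y)$ \cite{BKR}. Cautis and Logvinenko \cite{CL} proposed the objects $\Psi(\cO_0\otimes\rho)$ as the three-dimensional replacement for the exceptional curves, and conjectured that each is a shifted sheaf when $\rho$ is nontrivial. Following \cite{CL,Log}, Cautis, Craw and Logvinenko \cite{CCL} proved this for all abelian $G$ and read off the sheaves from Reid's recipe \cite{Rei,Cra}. Their description is the \emph{derived Reid's recipe}. It rests on toric geometry, as does its counterpart for dimer models \cite{BCQ}.

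For nonabelian $G$, examples of the classical recipe were computed in \cite{Nol,Cra21}, and Craw, Lin and Yamagishi \cite{CLY} have recently proved the conjecture in general. They show that $\Psi(\cO_0\otimes\rho)$ is either $\cO_\ell(-1)$ for a smooth rational curve $\ell$, or a sheaf in degree $0$ or $-1$ supported on a surface. They also determine the support from a Gale dual matrix. As they point out, the support does not determine $\rho$, so a full McKay correspondence needs the two-dimensional sheaves themselves.

In this paper we identify these sheaves for every $G$. We define a set of sheaves on $Y$ by a stability condition and two numerical equations, and prove that it is exactly the set of transforms.

\subsection{Summary of results}

Throughout, $G\subset\SL_3(\CC)$ is a nontrivial finite subgroup and $\rho_0$ is its trivial representation. Let $\cR_\rho$ be the tautological bundle on $Y$ of an irreducible representation $\rho$, and let $\ZF$ be the scheme-theoretic fibre of $Y$ over $0\in\CC^3/G$. A coherent sheaf on $Y$ is \emph{over the origin} if its support is set-theoretically contained in $\ZF$. Put
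\[
\cE=\bigoplus_{\rho\neq\rho_0}\cR_\rho,\qquad H=c_1(\cE).
\]
The class $H$ is ample. The \emph{degree} of a sheaf $F$ over the origin is the integer
\[
\deg F=\chi(\cE\otimes F)-\rk(\cE)\,\chi(F).
\]
If $F$ has dimension two, its \emph{multiplicity} is $r(F)=H^2\cdot\ch_1(F)>0$ and its \emph{slope} is $\mu(F)=\deg F/r(F)$. We call a sheaf $F$ of pure dimension two \emph{semistable} (resp.\ \emph{stable}) if $\mu(K)\le\mu(F)$ (resp.\ $<$) for every nonzero $K\subset F$ with $r(K)<r(F)$.

\begin{defn*}
A sheaf $F$ over the origin is \emph{minimal} if it is either pure of dimension one or semistable of dimension two, and
\[
\chi(F)=0,\qquad \deg F=\pm1.
\]
\end{defn*}

The definition involves only $Y$ and the two classes $c_1(\cE)$ and $\ch_2(\cE)$. On the minimal resolution of a Kleinian singularity the same equations single out the sheaves $\cO(-1)$ on the exceptional curves. Our first result is thus a McKay correspondence in dimension three.

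\begin{theorem}\label{thm-bijection}
For each nontrivial irreducible representation $\rho$ of $G$ there is a minimal sheaf $F_\rho$ such that
\[
\Psi(\cO_0\otimes\rho)\simeq
\begin{cases}
F_\rho&\text{if }\deg F_\rho=1,\\
F_\rho[1]&\text{if }\deg F_\rho=-1,
\end{cases}
\]
and $\rho\mapsto F_\rho$ is a bijection onto the set of isomorphism classes of minimal sheaves. Its inverse sends $F$ to the unique $\rho$ with $\chi(\cR_\rho\otimes F)\neq0$.

Moreover, every semistable sheaf over the origin of dimension two and degree $\pm1$ has $\chi\le0$, so the minimal ones are those which attain this bound.
\end{theorem}

For example, if $G=\frac13(1,1,1)$ then $\cE=\cO(1)\oplus\cO(2)$ on the total space of $\omega_{\PP^2}$. A bundle on $\PP^2$ of rank $n$ and first Chern class $k$ has degree $3k+7n$, and the minimal sheaves are $\cO_{\PP^2}(-2)$ and $\Omega_{\PP^2}(-1)$.

Our second result sorts the transforms by the role which $\rho$ plays in the $G$-clusters at the origin. We say that $\rho$ is a \emph{socle} if it occurs in the socle of such a cluster. We say that it is an \emph{equation} if it occurs among the minimal generators of the ideal of such a cluster.

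\begin{theorem}[Derived Reid's recipe]\label{thm-recipe}
Let $\rho$ be a nontrivial irreducible representation of $G$. Exactly one row of the following table applies. The sheaf or curve named in it exists over the origin and is unique there; $\sigma$ runs over all irreducible representations.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|l|}
\hline
The role of $\rho$ & $\Psi(\cO_0\otimes\rho)$ & where\\
\hline
a socle, not an equation & $F$ & $F$ is semistable, $\chi(\cR_\sigma\otimes F)=\delta_{\rho\sigma}$\\
\hline
a socle and an equation & $\cO_\ell(-1)$ & $\ell\simeq\PP^1$, $c_1(\cR_\sigma)\cdot\ell=\delta_{\rho\sigma}$\\
\hline
an equation, not a socle & $F[1]$ & $F$ is semistable, $\chi(\cR_\sigma\otimes F)=-\delta_{\rho\sigma}$\\
\hline
\end{tabular}
\end{center}
In the first and third rows:
\begin{enumerate}
\item $F$ is stable and Cohen--Macaulay of dimension two.
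\item If the support of $F$ is a prime divisor $D$, then $F$ is the pushforward of a sheaf on the reduced surface $D$.
\item If in addition $D$ is smooth, then $F$ is an exceptional vector bundle on $D$, and $\Ext^1_Y(F,F)=0$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm-recipe} characterises the sheaves. Unlike \cite{CCL}, it does not express them as twists of tautological bundles, and we know no such formula for general $G$. It is nevertheless effective: in Section \ref{sec-example} we use it to find every $F_\rho$ for Klein's simple group.

One might hope for more, since for abelian $G$ every $F_\rho$ lives on its reduced support and $\Psi(\cO_0)$ is the dualizing complex of $\ZF$ \cite[Theorems 1.1, 1.2]{CCL}. Both statements are false in general. The first fails for a group of order $120$ (Proposition \ref{prop-nonreduced}), so the hypothesis in (2) cannot be dropped. For the second we give a necessary and sufficient condition (Proposition \ref{prop-trivial}), and it fails for Klein's group.

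We close with some attributions. That the transforms are shifted sheaves, the division into three cases, and the form $\cO_\ell(-1)$ of the middle row are due to \cite{CLY}. We include a short proof in Section \ref{sec-purity}, as we also need the Cohen--Macaulay property. Our slope is a twisted slope in the sense of Matsuki and Wentworth \cite{MW}. The idea that stable sheaves of smallest possible degree behave well under Fourier--Mukai transforms comes from Yoshioka \cite{Yos}. Testing the stability of $G$-clusters against the cohomology of sheaves goes back to Craw and Ishii \cite{CI}. For $\frac13(1,1,1)$, slope stability and quiver stability were compared by Bayer and Macr\`i \cite{BaM}.

\section{Preliminaries}

\subsection{$G$-clusters and the derived equivalence}

Write $V=\CC^3$, with coordinates $x,y,z$, and $\fm=(x,y,z)$. A \emph{$G$-sheaf} is a $G$-equivariant coherent sheaf on $V$; we identify it with its module of sections. A $G$-sheaf $N$ supported at the origin has finite length, with composition factors among the $S_\rho=\cO_0\otimes\rho$. We write $[N:\rho]$ for the multiplicity of $S_\rho$. As $G\subset\SL_3(\CC)$, Serre duality gives $\Ext^i_G(N,N')\simeq\Ext^{3-i}_G(N',N)^*$.

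For $p\in Y$ let $M_p=\CC[V]/I_p$ be the corresponding $G$-cluster. It is the regular representation of $G$, and it is generated by the element $1$, which spans its invariants. Hence:
\begin{equation}\label{eqn-noinv}
\text{a proper $G$-subsheaf of $M_p$ has no nonzero invariants.}
\end{equation}
The $M_p$ are the fibres of the bundle $\cR=\bigoplus_\rho\cR_\rho\otimes\rho$, which is a quotient of $\CC[V]\otimes\cO_Y$. So each $\cR_\rho$ is globally generated, and $\cR_{\rho_0}=\cO_Y$.

By \cite{BKR}, $Y\to V/G$ is a projective crepant resolution, $\omega_Y\simeq\cO_Y$, and
\[
\Phi=\mathbf{R}\Gamma(Y,\cR\otimes-)\colon D(Y)\to D^G(V)
\]
is an equivalence. It sends $\cO_p$ to $M_p$, and it identifies complexes over the origin with complexes supported at $0$. Its inverse is $\Psi$. For a sheaf $F$ over the origin we put $\Phi^i(F)=H^i(Y,\cR\otimes F)$. This vanishes unless $0\le i\le2$, and $[\Phi^i(F):\rho]=h^i(\cR_\rho\otimes F)$.

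We have $\Psi(\cO_V\otimes\rho)=\cR_\rho^\vee$. Resolving $\cO_0$ by the Koszul complex, we find that
\begin{equation}\label{eqn-koszul}
K_\rho:=\Psi(S_\rho)^\vee[3]\simeq\Hom_G\big(\rho,K_\bullet(x,y,z;\cR)\big)
\end{equation}
is the $\rho$-part of the Koszul complex of $\cR$, placed in degrees $-3,\dots,0$.

\begin{lemma}\label{lem-amplitude}
Let $N$ be a $G$-sheaf supported at the origin. Near $p\in Y$, the object $\Psi(N)$ is represented by a complex of free modules whose term in degree $-i$ has rank $\dim\Ext^i_G(N,M_p)$. Its cohomology lies in degrees $-2,-1,0$, and $\mathcal{H}^0(\Psi(N))\ne0$ if and only if $\Hom_G(N,M_p)\neq0$ for some $p$.
\end{lemma}

\begin{proof}
Take a minimal free resolution at $p$ and use $\Hom(\Psi(N),\cO_p[i])=\Ext^i_G(N,M_p)$. These groups vanish unless $0\le i\le3$. The cohomology in degree $-3$ is a torsion subsheaf of a free sheaf, so it is zero.
\end{proof}

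\subsection{The degree}

The line bundle $\det\cE$ is globally generated. It is positive on every complete curve, for otherwise the quotient $\CC[V]\otimes\cO_Y\to\cR$, and so the cluster, would be constant along the curve. Thus $H$ is ample. For a sheaf $F$ over the origin, Riemann--Roch and $c_1(Y)=0$ give
\begin{equation}\label{eqn-rr}
\deg F=H\cdot\ch_2(F)+\ch_2(\cE)\cdot\ch_1(F).
\end{equation}
So $\deg F=0$ if $F$ has dimension zero, and $\deg F\ge1$ if $F$ has dimension one. For a line bundle $L$ we have $\deg(F\otimes L)=\deg F+H\cdot c_1(L)\cdot\ch_1(F)$.

For a $G$-sheaf $N$ supported at the origin, set
\[
\theta(N)=\sum_{\rho\neq\rho_0}[N:\rho]-\rk(\cE)\,[N:\rho_0].
\]
Then $\theta(M_p)=0$ for $p\in\ZF$. If $N$ has no invariants, then $\theta(N)$ is its number of composition factors. By the definition of the degree,
\begin{equation}\label{eqn-degtheta}
\deg F=\theta(\Phi^0F)-\theta(\Phi^1F)+\theta(\Phi^2F).
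\end{equation}

\section{Socles and equations}\label{sec-purity}

For nontrivial $\rho$ define
\begin{align*}
A_\rho&=\{p\in\ZF:\Hom_G(S_\rho,M_p)\neq0\},\\
B_\rho&=\{p\in\ZF:\Ext^1_G(M_p,S_\rho)\neq0\}.
\end{align*}
Since $\Ext^1_G(M_p,S_\rho)=\Hom_G(I_p/\fm I_p,\rho)$, the representation $\rho$ is a socle if and only if $A_\rho\neq\emptyset$, and an equation if and only if $B_\rho\neq\emptyset$. The following is the form of \cite[Theorem 1.2]{CLY} that we need.

\begin{proposition}\label{prop-purity}
For nontrivial $\rho$ exactly one of the following holds.
\begin{itemize}
\item[$(+)$] $A_\rho\neq\emptyset=B_\rho$, and $\Psi(S_\rho)$ is a Cohen--Macaulay sheaf of pure dimension two.
\item[$(0)$] $A_\rho\ne\emptyset\ne B_\rho$, and $\Psi(S_\rho)=\cO_\ell(-1)$ for a curve $\ell\simeq\PP^1$ in $\ZF$.
\item[$(-)$] $A_\rho=\emptyset\neq B_\rho$, and $\Psi(S_\rho)[-1]$ is a Cohen--Macaulay sheaf of pure dimension two.
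\end{itemize}
\end{proposition}

\begin{proof}
Write $S=S_\rho$ and $a_i(p)=\dim\Ext^i_G(S,M_p)$. As $M_p$ is generated by an invariant, $\Hom_G(M_p,S)=0$, so $a_3=0$. Serre duality shows that $a_2(p)\neq0$ exactly on $B_\rho$. Since $\Psi(S)$ has rank zero, $a_1=a_0+a_2$, and so its support is $A_\rho\cup B_\rho$.

If $B_\rho$ or $A_\rho$ is empty, then by Lemma \ref{lem-amplitude} $\Psi(S)$ is locally a two-term complex of free modules, in degrees $-1,0$ or $-2,-1$ respectively. Its differential is generically bijective, hence injective. This gives $(+)$ and $(-)$.

Suppose that both sets are nonempty. The support is not a single point, because a nonzero free complex with finite length cohomology on a smooth threefold has length at least three \cite[Corollary 5.5]{BrM}. So we can choose $p\in A_\rho$ and $q\in B_\rho$ with $p\neq q$. Take a nonsplit extension
\[
0\to S\to P\to M_q\to0 .
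\]
The invariants of $P$ are one-dimensional. They generate $P$, because $S$ is simple and the extension does not split. As $\Ext^1_G(M_q,M_p)=\Ext^1_Y(\cO_q,\cO_p)=0$, an inclusion $S\hookrightarrow M_p$ extends to a map $P\to M_p$. This map is nonzero on the generator of $P$, so it is surjective. Its kernel is $\rho$ as a representation, so it is a second copy of $S$, which meets the first trivially.

Thus $S\otimes\CC^2\subset P$. The quotient of $P\otimes\cO_{\PP^1}$ by $S\otimes\cO(-1)$ is a flat family of $G$-clusters, so it equals $f^*\cR$ for a morphism $f\colon\PP^1\to Y$. The globally generated line bundle $\det\cR_\rho$ pulls back to $\cO(1)$, so $f$ is a closed embedding. Finally
\[
\Phi(f_*\cO(-1))=\mathbf{R}\Gamma\big(\PP^1,f^*\cR\otimes\cO(-1)\big)=S\otimes H^1(\PP^1,\cO(-2))=S .\qedhere
\]
\end{proof}

We write $F_\rho$ for the sheaf in Proposition \ref{prop-purity}. Then $\chi(\cR_\sigma\otimes F_\rho)=\pm\delta_{\rho\sigma}$, with the sign $+$ exactly when $\rho$ is a socle. In particular $\chi(F_\rho)=0$, and $\deg F_\rho=\pm1$ with the same sign.

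\section{Bounds on the degree}

In this section we control the outer terms of \eqref{eqn-degtheta}. Let $\mathcal{P}$ be the class of iterated extensions of clusters $M_p$ with $p\in\ZF$. For $P\in\mathcal{P}$, the object $\Psi(P)$ is a zero-dimensional sheaf.

\begin{lemma}\label{lem-sub}
Let $N$ be a $G$-subsheaf of some $P\in\mathcal{P}$. Then $\theta(N)\ge0$, and:
\begin{enumerate}
\item If $\theta(N)=0$, then $\Psi(N)$ is a zero-dimensional sheaf.
\item If $\theta(N)=1$, then $\Psi(N)$ is a sheaf. It has a filtration in which one factor is $F_\sigma$, for a socle $\sigma$, and the others are skyscraper sheaves.
\end{enumerate}
\end{lemma}

\begin{proof}
Intersecting $N$ with a filtration of $P$ by clusters, we filter $N$ by $G$-subsheaves of clusters. A factor equal to $M_p$ has $\theta=0$. By \eqref{eqn-noinv}, for any other factor $\theta$ is the number of composition factors. So $\theta(N)\geq 0$. If $\theta(N)=0$, all nonzero factors are clusters. If $\theta(N)=1$, there is one further factor, a simple subsheaf $S_\sigma$ of a cluster. Then $\Psi(S_\sigma)=F_\sigma$ by Proposition \ref{prop-purity}.
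\end{proof}

\begin{lemma}\label{lem-outer}
Let $F$ be a sheaf over the origin.
\begin{enumerate}
\item $\Phi^0(F)$ embeds in an object of $\mathcal{P}$. In particular, Lemma \ref{lem-sub} applies to it.
\item Either $\Phi^2(F)=0$ or $\theta(\Phi^2F)\le-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $H^0(\cR\otimes F)$ is finite-dimensional. By Krull's intersection theorem it embeds in $H^0(\cR\otimes T)$ for some zero-dimensional quotient $T$ of $F$, and $\Phi(T)\in\mathcal{P}$.

(2) Since $F$ is a torsion sheaf, Serre duality gives
\[
\Phi^2(F)^*\simeq\Ext^1_Y(F,\cR^\vee)\simeq H^0\big(\cR^\vee\otimes\sExt^1(F,\cO_Y)\big).
\]
This is compatible with the actions of $G$ and $\CC[V]$, which come from endomorphisms of $\cR$. As in (1), the right-hand side embeds in an iterated extension of duals $M_p^*$. Hence $\Phi^2(F)=P/N$ with $P\in\mathcal{P}$, and $\theta(\Phi^2F)=-\theta(N)$.

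Suppose that $\theta(N)\le1$. Then $\Psi(N)$ and $\Psi(P)$ are sheaves, so $\Psi(\Phi^2F)$ has cohomology in degrees $\ge-1$. Every morphism $F[2]\to\Psi(\Phi^2F)$ therefore vanishes. Applying $\Phi$, we see that the truncation $\Phi(F)[2]\to\Phi^2(F)$ vanishes. So $\Phi^2(F)=0$.
\end{proof}

The gap between $0$ and $-2$ in (2) is what separates the degrees $\pm1$ from all others. The next lemma transfers it from $G$-sheaves to quotient sheaves on $Y$.

\begin{lemma}\label{lem-quotient}
Let $F$ be a sheaf over the origin with $\Phi^2(F)\neq0$. Then $F$ has a quotient of degree at most $-2$.
\end{lemma}

\begin{proof}
Put $N=\Phi^2(F)$ and $J=\mathcal{H}^{-2}(\Psi(N))$. By Lemma \ref{lem-amplitude} there is a triangle
\[
J[2]\to\Psi(N)\to E
\]
in which $E$, and hence $\Phi(E)$, has cohomology in degrees $\ge-1$. Applying $\Phi$ gives $\Phi^0(J)=\Phi^1(J)=0$.

The truncation $\Phi(F)[2]\to N$ corresponds to a morphism $F[2]\to\Psi(N)$, which factors through a map of sheaves $F\to J$. Let $Q\subset J$ be its image. The identity of $N$ factors through $\Phi^2(Q)$, so $\Phi^2(Q)\neq0$. Also $\Phi^0(Q)=0$ and $\Phi^1(Q)\simeq\Phi^0(J/Q)$. By \eqref{eqn-degtheta} and Lemma \ref{lem-outer},
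\[
\deg Q=-\theta(\Phi^0(J/Q))+\theta(\Phi^2Q)\le-2.\qedhere
\]
\end{proof}

\section{Derived Reid's recipe}

We prove Theorem \ref{thm-bijection} in \S\S\ref{sec-stable}--\ref{sec-converse} and Theorem \ref{thm-recipe} in \S\ref{sec-irreducible}. We then turn to the two statements of the abelian recipe which do not generalise.

\subsection{The transforms are minimal}\label{sec-stable}

\begin{proposition}\label{prop-stable}
Let $\rho$ be nontrivial.
\begin{enumerate}
\item If $\rho$ is a socle, then every quotient $Q$ of $F_\rho$ of positive dimension has $\deg Q\ge1$. If $\deg Q=1$, then $\Phi^1(Q)=0$.
\item If $\rho$ is not a socle, then every nonzero subsheaf $K$ of $F_\rho$ has $\deg K\le-1$.
\end{enumerate}
In particular $F_\rho$ is minimal, and it is stable if it has dimension two.
\end{proposition}

\begin{proof}
Consider an exact sequence $0\to K\to F_\rho\to Q\to0$.

(1) Here $\Phi(F_\rho)=S_\rho$, so $\Phi^1(Q)\simeq\Phi^2(K)$ and $\Phi^2(Q)=0$. Thus
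\[
\deg Q=\theta(\Phi^0Q)-\theta(\Phi^2K).
\]
If $\Phi^2(K)\neq0$, this is at least $2$ by Lemma \ref{lem-outer}. Otherwise $\Phi^1(Q)=0$ and $Q=\Psi(\Phi^0Q)$. As $Q$ has positive dimension, Lemma \ref{lem-sub} gives $\theta(\Phi^0Q)\ge1$.

(2) Here $\Phi(F_\rho)=S_\rho[-1]$, so $\Phi^0(K)=0$ and there is an exact sequence
\[
0\to\Phi^0(Q)\to\Phi^1(K)\to S_\rho .
\]
Hence $\theta(\Phi^1K)\ge0$, and $\deg K=-\theta(\Phi^1K)+\theta(\Phi^2K)\le0$. Suppose that equality holds. Then $\Phi^2(K)=0$ and $\Phi^1(K)=\Phi^0(Q)$, with $\theta(\Phi^0Q)=0$. By Lemma \ref{lem-sub}, $K[1]=\Psi(\Phi^1K)$ is a sheaf in degree $0$. So $K=0$.

Finally, let $F_\rho$ have dimension two and $0<r(K)<r(F_\rho)$. In case (1) we get $\mu(K)\le0<\mu(F_\rho)$. In case (2) we get $\mu(K)\le-1/r(K)<-1/r(F_\rho)=\mu(F_\rho)$.
\end{proof}

\subsection{Every minimal sheaf is a transform}\label{sec-converse}

\begin{proposition}\label{prop-converse}
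Let $F$ be a sheaf over the origin of degree $\pm1$, which is pure of dimension one or semistable of dimension two. Then $\Phi^2(F)=0$, and either $\Phi^0(F)=0$, or $F$ contains $F_\sigma$ with zero-dimensional quotient for some socle $\sigma$.
\end{proposition}

\begin{proof}
We first observe that
\begin{equation}\label{eqn-star}
\deg K\le0\quad\text{for every }K\subset F\text{ with }\dim F/K>0 .
\end{equation}
Indeed, if $F/K$ has dimension one, then $\deg K\le\deg F-1$. If it has dimension two and $K\neq0$, then semistability gives $\deg K\le r(K)/r(F)<1$.

A quotient of $F$ of degree at most $-2$ would have positive dimension and a kernel of degree at least $1$. This contradicts \eqref{eqn-star}, so $\Phi^2(F)=0$ by Lemma \ref{lem-quotient}.

Suppose that $\Phi^0(F)\neq0$, and choose a simple subsheaf $S_\tau\subset\Phi^0(F)$. It gives a nonzero morphism $\Psi(S_\tau)\to F$, so $\mathcal{H}^0(\Psi(S_\tau))\neq0$. By Lemma \ref{lem-amplitude} $\tau$ is a socle, and it is nontrivial by \eqref{eqn-noinv}. We obtain a nonzero map $F_\tau\to F$. Its image $K$ has positive dimension because $F$ is pure, so $\deg K\ge1$ by Proposition \ref{prop-stable}(1).

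By \eqref{eqn-star} the sheaf $F/K$ is zero-dimensional, and so $\deg K=\deg F=1$. Proposition \ref{prop-stable}(1) now gives $\Phi^1(K)=0$, whence $\Phi^1(F)=0$. Therefore $F=\Psi(\Phi^0F)$ and $\theta(\Phi^0F)=1$. So $F$ has a filtration as in Lemma \ref{lem-sub}(2). Since $F$ has no skyscraper subsheaf, the first step of this filtration is $F_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bijection}]
The sheaves $F_\rho$ are minimal by Proposition \ref{prop-stable}. The formula $\chi(\cR_\sigma\otimes F_\rho)=\pm\delta_{\rho\sigma}$ shows that they are pairwise nonisomorphic, and it gives the inverse map. Now let $F$ be as in Proposition \ref{prop-converse}.

Suppose that $\Phi^0(F)=0$. Then $F[1]=\Psi(N)$ with $N=\Phi^1(F)$, and $\chi(F)=-[N:\rho_0]\le0$. If $\chi(F)=0$, then $N$ has no invariants. Its number of composition factors is then $\theta(N)=-\deg F$, which must be $1$. So $N=S_\rho$ for a nontrivial $\rho$, and $F\simeq F_\rho$.

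Suppose instead that there is a sequence $0\to F_\sigma\to F\to T\to0$ with $T$ zero-dimensional. Then $\chi(F)$ is the length of $T$, so $F=F_\sigma$ if $F$ is minimal. If $F$ has dimension two, then $F_\sigma$ has depth two at each closed point of its support. Hence $\Ext^1(T,F_\sigma)=0$ and the sequence splits. As $F$ is pure, $T=0$ and $\chi(F)=0$.

This proves both surjectivity and the bound on $\chi$.
\end{proof}

When stability is automatic, the theorem becomes a numerical test.

\begin{corollary}\label{cor-test}
\begin{enumerate}
\item The representations of type $(0)$ are in bijection with the integral curves $\ell\subset\ZF$ such that $H\cdot\ell=1$.
\item A torsion-free sheaf of rank one on a compact prime divisor is one of the $F_\rho$ if and only if it has $\chi=0$ and degree $\pm1$.
\end{enumerate}
\end{corollary}

\begin{proof}
A complete integral curve carrying a globally generated line bundle of degree one is isomorphic to $\PP^1$, and $\cO_\ell(-1)$ is then minimal. A sheaf as in (2) has no nonzero subsheaf of smaller multiplicity, so it is stable.
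\end{proof}

\subsection{The case of irreducible support}\label{sec-irreducible}

\begin{proof}[Proof of Theorem \ref{thm-recipe}]
A semistable sheaf with $\chi(\cR_\sigma\otimes F)=\pm\delta_{\rho\sigma}$ for all $\sigma$ is minimal. So the table and (1) follow from Proposition \ref{prop-purity}, Proposition \ref{prop-stable}, Theorem \ref{thm-bijection} and Corollary \ref{cor-test}(1).

(2) We claim that $H\cdot D^2<0$. Let $f$ be a nonzero homogeneous invariant of positive degree. Its divisor on $Y$ is $mD+D'$, where $m>0$ and $D'$ is effective and does not contain $D$. The support of this divisor is connected and not compact, so $D'$ meets $D$ in a curve. Hence $mH\cdot D^2=-H\cdot D\cdot D'<0$.

By \eqref{eqn-rr}, twisting by $\cO_Y(-D)$ raises the slope of every two-dimensional sheaf supported on $D$ by the same positive number $-(H\cdot D^2)/(H^2\cdot D)$. So $F(-D)$ is stable of greater slope than $F$, and
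\begin{equation}\label{eqn-nohom}
\Hom_Y(F(-D),F)=0 .
\end{equation}
In particular the multiplication map $F(-D)\to F$ is zero, which proves (2).

(3) A Cohen--Macaulay sheaf of dimension two on the smooth surface $D$ is locally free, and $\Hom(F,F)=\Hom_G(S_\rho,S_\rho)=\CC$. Since $\omega_D=\cO_D(D)$, Serre duality and \eqref{eqn-nohom} give $\Ext^2_D(F,F)=0$.

By \eqref{eqn-rr}, our stability for sheaves on $D$ is the usual slope stability with respect to $H|_D$. The moduli space of stable sheaves on $D$ is therefore smooth at $F$, of dimension $\dim\Ext^1_D(F,F)$ \cite[Corollary 4.5.2]{HL}. All of its points near $F$ are minimal sheaves, and by Theorem \ref{thm-bijection} there are only finitely many of these. So $\Ext^1_D(F,F)=0$ and $F$ is exceptional. The last assertion follows from \eqref{eqn-nohom} and the exact sequence
\[
0\to\Ext^1_D(F,F)\to\Ext^1_Y(F,F)\to\Hom_D(F,F\otimes\omega_D).\qedhere
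\]
\end{proof}

\subsection{The case of the trivial representation}

Let $\ZF_2$ be the divisorial part of $\ZF$, taken with its multiplicities. Let $\boldsymbol\omega_{\ZF}=\cO_{\ZF}^\vee[3]$ be the dualizing complex of $\ZF$.

\begin{proposition}\label{prop-trivial}
The object $\Psi(\cO_0)$ has cohomology only in degrees $-2$ and $-1$, and $\mathcal{H}^{-2}=\omega_{\ZF_2}$. It is isomorphic to $\boldsymbol\omega_{\ZF}$ if and only if $\dim(I_p/\fm I_p)^G=1$ for a general point $p$ of each compact prime divisor.
\end{proposition}

\begin{proof}
By \eqref{eqn-noinv}, $\Hom_G(\cO_0,M_p)=0$ for all $p$. So the first claim follows from Lemma \ref{lem-amplitude}, and $K=K_{\rho_0}$ is locally a free complex $K^{-2}\to K^{-1}\to K^0$ whose first map is injective. By \eqref{eqn-koszul},
\[
\mathcal{H}^0(K)=(\cR/\fm\cR)^G=\cO_Y/\fm^G\cO_Y=\cO_{\ZF}.
\]
As $\mathcal{H}^{-1}(K)$ is a torsion sheaf, $\mathcal{H}^{-2}(\Psi(\cO_0))=\sExt^1(\cO_{\ZF},\cO_Y)=\omega_{\ZF_2}$.

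We have $\Psi(\cO_0)\simeq\boldsymbol\omega_{\ZF}$ if and only if $\mathcal{H}^{-1}(K)=0$. This sheaf lies in the cokernel of $K^{-2}\to K^{-1}$, which has projective dimension at most one. So it vanishes if and only if it vanishes at the generic point of each compact prime divisor $D$. Over the discrete valuation ring at that point, $K$ is the sum of its cohomologies. Hence for general $p\in D$ the space
\[
H^{-1}(K\otimes^{\mathbf L}\cO_p)=\Tor_1^{\CC[V]}(M_p,\CC)^G=(I_p/\fm I_p)^G
\]
has dimension one plus the number of generators of $\mathcal{H}^{-1}(K)$ along $D$.
\end{proof}

\subsection{A transform with nonreduced support}

Let $\Gamma$ be the binary dihedral group of order $40$ generated by $(x,y,z)\mapsto(y,-x,z)$ and $\diag(\varepsilon,\varepsilon^{-1},1)$, where $\varepsilon$ has order $20$. Let $G=\Gamma\times\mu_3$, with $\mu_3$ acting by scalars. Let $\rho$ be the nontrivial character by which $G$ acts on the function $z$.

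\begin{proposition}\label{prop-nonreduced}
The sheaf $F_\rho$ is not the pushforward of a sheaf on its reduced support.
\end{proposition}

\begin{proof}
The group $G$ is generated by $\Gamma$ and the central junior element $g=\frac16(1,1,4)$. By Ito and Reid \cite{IR}, $Y$ contains a prime divisor $D$ whose valuation is $\frac16$ times the monomial valuation of weights $(1,1,4)$. It lies in $\ZF$, since the weights are positive. Choose an affine open set $U\subset Y$ which meets $D$, misses the other components of $\ZF$, and on which $D$ has an equation $s$.

For general $a,b\in\CC$ and $u\neq0$, the orbit of $(au,bu,u^4)$ is free and depends only on $t=u^6$. By properness these orbits define a morphism $\gamma$ from the $t$-line to $Y$, with $\gamma^{-1}(\ZF)=\{0\}$ as a set. Since $a,b$ are general, the orders in $u$ of $s$ and of a finite set of generators of $\cO(U)$ are their monomial valuations. So $\gamma(0)\in U$, and $\gamma^*s$ vanishes to order one in $t$.

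The family $\gamma^*\cR$ is $M=\CC[t,x,y,z]/I$, where $I$ is the ideal of the union of the curves
\[
u\mapsto(u^6,\,a'u,\,b'u,\,u^4),\qquad(a',b')\in\Gamma\cdot(a,b).
\]
This ideal is homogeneous for the weights $(6,1,1,4)$. As $a'b'=\pm ab$, it contains
\[
f=x^2y^2-a^2b^2z,
\]
which is a semi-invariant of character $\rho$.

We claim that in weights at most $9$ the ideal $I$ is generated by $f$. Modulo $f$, an element of such a weight has the form $A(x,y)+tB(x,y)$. On the curves with $a'b'=\pm ab$ we have $t=\pm(xy/ab)^3$. For each sign, these curves project to ten distinct lines in the $(x,y)$-plane. So if $A+tB\in I$, each of the two binary forms $A\pm(xy/ab)^3B$ has degree at most $9$ and vanishes on ten lines. Hence $A=B=0$, as claimed.

Write $\fm$ also for the ideal $(x,y,z)$ of $\CC[t,x,y,z]$. The element $tf$ has weight $10$, and by the claim the weight $10$ part of $\fm I$ lies in $\fm f$. So $tf\notin\fm I$. By \eqref{eqn-koszul},
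\[
H^{-1}(\mathbf{L}\gamma^*K_\rho)=\Hom_G\big(\rho,(I\cap\fm)/\fm I\big),
\]
and we have shown that $t$ does not annihilate this module.

Now suppose that $F_\rho$ lives on its reduced support. Then $s$ annihilates $F_\rho|_U$, and hence all cohomology sheaves of $K_\rho|_U$. Since $\mathcal{H}^0(K_\rho)=0$, the module above equals $\gamma^*\mathcal{H}^{-1}(K_\rho)$. So it is annihilated by $t$, a contradiction.
\end{proof}

\section{Worked example}\label{sec-example}

Let $G\subset\SL_3(\CC)$ be Klein's simple group of order $168$. We compute all the sheaves $F_\rho$ from Theorem \ref{thm-recipe} and the McKay quiver, without writing down a tautological bundle.

\subsection{The group and the zero fibre}

The irreducible representations are $\rho_0$, $W=V^\vee$, $W^*$, and $\rho_6,\rho_7,\rho_8$ of dimensions $6,7,8$. We have
\begin{gather*}
W\otimes W=W^*+\rho_6,\qquad W\otimes W^*=\rho_0+\rho_8,\qquad W\otimes\rho_6=W^*+\rho_7+\rho_8,\\
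W\otimes\rho_7=\rho_6+\rho_7+\rho_8,\qquad W\otimes\rho_8=W+\rho_6+\rho_7+\rho_8 .
\end{gather*}
The multiplicity $a(\rho,\sigma)$ of $\sigma$ in $W\otimes\rho$ is the dimension of $\Ext^1_G(S_\rho,S_\sigma)$, and also that of $\Ext^2_G(S_\sigma,S_\rho)$. So the Euler form is $\chi(S_\rho,S_\sigma)=a(\sigma,\rho)-a(\rho,\sigma)$.

Gomi, Nakamura and Shinoda \cite{GNS} proved that the reduced zero fibre is the union of a smooth rational curve $\ell$ and a surface $D$, where $D$ is the blow-up of $\PP^2$ in two infinitely near points. Let $h,e_1,e_2$ be the standard basis of $\operatorname{Pic}D$, so that $K_D=-3h+e_1+e_2$. The negative curves on $D$ are the $(-2)$-curve $e_1-e_2$ and the $(-1)$-curves $e_2$ and $h-e_1-e_2$.

\subsection{The curves}

The sheaves $S_{\rho_7}$ and $S_{\rho_8}$ have self-extensions. By Theorem \ref{thm-recipe}(3), their transforms are not two-dimensional. So they are $\cO(-1)$ on curves $C_7$ and $C_8$.

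Write $\ch_1(\Psi(S_\rho))=k_\rho D$. If $\Psi(S_\sigma)=\cO_C(-1)$, then Riemann--Roch gives $\chi(S_\rho,S_\sigma)=-k_\rho\,D\cdot C$, that is,
\[
k_\rho\,(D\cdot C)=a(\rho,\sigma)-a(\sigma,\rho).
\]
Taking $\sigma=\rho_8$, we find
\[
k_{W^*}=-k_W=D\cdot C_8=\pm1,\qquad k_{\rho_6}=k_{\rho_0}=0 .
\]
So $\rho_6$ also corresponds to a curve $C_6$. Taking $\rho=W$ gives $D\cdot C_6=-D\cdot C_8$ and $D\cdot C_7=0$.

A smooth rational curve $C\subset D$ has $C^2=-2-D\cdot C$, and $D$ contains no $(-3)$-curve. So whichever of $C_6,C_8$ has $D\cdot C=1$ is $\ell$. The other is a $(-1)$-curve on $D$. Its normal bundle in $Y$ is $\cO(-1)^{\oplus2}$, so $\cO(-1)$ on it has no self-extensions, and it must be $C_6$. Hence $C_8=\ell$ and $C_7=e_1-e_2$. Since $a(\rho_6,\rho_7)\neq0$, the curve $C_6$ meets $C_7$, so $C_6=e_2$.

\subsection{The surface}

We now know that $k_{W^*}=1$ and $k_W=-1$. By Theorem \ref{thm-recipe}, $\Psi(S_{W^*})=L_+$ and $\Psi(S_W)=L_-[1]$ for line bundles $L_\pm$ on $D$. For a line bundle $L$ on $D$ and a smooth rational curve $C\subset D$ with $L\cdot C=l$,
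\[
\Ext^i_Y(L,\cO_C(-1))\simeq H^i(\PP^1,\cO(-1-l))\oplus H^{i-1}(\PP^1,\cO(-1-l+D\cdot C)).
\]
For $C=C_7$ the McKay quiver says that all these groups vanish, so $L_\pm\cdot C_7=0$. For $C=C_6$ their total dimension is one, in degree $2$ for $L_+$ and in degree $0$ for $L_-$. So $L_+\cdot C_6=0$ and $L_-\cdot C_6=-1$. Therefore
\[
L_+=-mh,\qquad L_-=-nh+e_1+e_2
\]
for some integers $m,n$, and $\chi(L_\pm)=0$ forces $m,n\in\{1,2\}$. Finally,
\[
1=-\chi(S_W,S_{W^*})=\chi_Y(L_-,L_+)=-K_D\cdot(L_+-L_-)=3(n-m)-2,
\]
so $m=1$ and $n=2$.

\subsection{Derived Reid's recipe}

We have obtained the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$\rho$ & $\mathcal{H}^{-1}(\Psi(\cO_0\otimes\rho))$ & $\mathcal{H}^{0}(\Psi(\cO_0\otimes\rho))$\\
\hline
$W$ & $\cO_D(-2h+e_1+e_2)$ & $0$\\
$W^*$ & $0$ & $\cO_D(-h)$\\
$\rho_6$ & $0$ & $\cO_{e_2}(-1)$\\
$\rho_7$ & $0$ & $\cO_{e_1-e_2}(-1)$\\
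$\rho_8$ & $0$ & $\cO_{\ell}(-1)$\\
\hline
\end{tabular}
\end{center}
For the trivial representation we found $\ch_1(\Psi(\cO_0))=0$, whereas $\ch_1(\boldsymbol\omega_{\ZF})$ is a positive multiple of $D$. So for Klein's group $\Psi(\cO_0)$ is not the dualizing complex of the zero fibre.

\end{document}
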